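\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\I}{\mathbb{I}}
\newcommand{\ZI}{\mathbb{Z}_{\mathbb{I}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\title{Linear independence measures for continued fractions of Hurwitz type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ and $\eta$ be continued fractions, over the rationals or an imaginary quadratic field, whose partial numerators are periodic and whose partial denominators are given by a cycle of non-constant polynomials. All non-quadratic Hurwitz numbers have this form. We prove that $1,\xi,\eta,\xi\eta$ are linearly dependent exactly when the two fractions have equivalent tails. We also give an effective lower bound, with an explicit exponent, for every non-zero linear form in these four numbers. In particular, a sum or a product of two Hurwitz numbers is never a Liouville number. The polynomials may have any degrees, and no connection with $E$-functions is assumed.
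\end{abstract}

\section{Introduction}

Throughout, $\I$ is either $\mathbb{Q}$ or an imaginary quadratic field, and $\ZI$ is the ring of its integers. We say that a continued fraction
\begin{equation}\label{CF}
\xi=a_0+\cfrac{b_0}{a_1+\cfrac{b_1}{a_2+\cdots}},\qquad a_n\in\I,\quad b_n\in\I^*,
\end{equation}
is of \emph{Hurwitz type} if there are $\ell\ge1$ and non-constant polynomials $P_0,\ldots,P_{\ell-1}\in\I[x]$ such that
\begin{equation}\label{period}
a_{\ell j+i}=P_i(j)\quad(0\le i<\ell),\qquad b_{n+\ell}=b_n
\end{equation}
for all large $j$ and $n$. A \emph{Hurwitz number} is a real irrational number whose regular continued fraction is eventually given by a cycle of polynomials, constants being allowed. Every non-quadratic Hurwitz number is the value of a fraction of Hurwitz type (Lemma \ref{contraction}). Examples are $e=[2,1,2,1,1,4,1,\ldots]$ and
\[
\theta=[1,4,9,16,25,\ldots].
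\]

Given two numbers $\xi,\eta$ of Hurwitz type, we ask when the linear form
\begin{equation}\label{form}
\Lambda=\beta_0+\beta_1\xi+\beta_2\eta+\beta_3\xi\eta,\qquad \beta_i\in\ZI,
\end{equation}
vanishes, and whether it is otherwise bounded below by a power of its height. We answer both questions for the whole class. For instance, there is an effective $c>0$ such that
\[
|\beta_0+\beta_1e+\beta_2\theta+\beta_3e\theta|\ge cH^{-2560},\qquad H=\max_i|\beta_i|,
\]
for all $(\beta_0,\ldots,\beta_3)\in\mathbb{Z}^4\setminus\{0\}$.

Serret's theorem says that two regular continued fractions have a common tail exactly when their values are related by an element of $GL_2(\mathbb{Z})$. Hurwitz \cite{HURWITZ} showed that his class of numbers is stable under $GL_2(\mathbb{Q})$; see \cite{PERRON} for both results. These theorems concern regular expansions. A fraction \eqref{CF} need not be regular, and in general the regular expansion of its value is unknown.

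When the partial quotients form one arithmetic progression, the value is a quotient of Bessel functions, and Siegel \cite{SIEGEL} proved that it is transcendental. Webber \cite{WEBBER} derived further cases from Siegel's theorem. Strong lower bounds are now available for values of $E$-functions, see Fischler and Rivoal \cite{FR} and Adamczewski and Faverjon \cite{AF}. For a general fraction \eqref{CF}, and already for $\theta$, no expression by $E$-functions is known, and we know of no earlier polynomial lower bound for \eqref{form}. A closer comparison is made in Section \ref{comparison}.

We begin the proofs with a congruence for the solutions of a recurrence system with polynomial coefficients. It comes from the $p$-curvature of the system, see \cite{PS} for this notion. Next we use Siegel's lemma to construct Pad\'e type approximations of the second kind to the generating series of a solution. The congruence makes the first non-zero coefficient of the remainder divisible by an integer of factorial size. Hence an integral solution that stays small for long enough satisfies a recurrence with constant coefficients. A small value of \eqref{form} produces such a solution.

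Two of the ideas have earlier origins. B\'ezivin and Robba \cite{BR} proved linear independence by showing that a generating series is rational, see also \cite{BBR}. Perelli and Zannier \cite{PZ} combined Siegel's lemma with congruences to extend the vanishing of an auxiliary sequence.

\section{Results and comparison}

\subsection{Results}

A fraction of Hurwitz type converges to a number outside $\I$, see Section \ref{numerical}. We define its \emph{weight} $k$, and numbers $t_n$ for large $n$, by
\[
k=\deg P_0+\cdots+\deg P_{\ell-1},\qquad t_n=\frac{b_n}{a_na_{n+1}}.
\]
Replacing $\ell$ by a multiple $s\ell$ replaces $k$ by $sk$.

Let $\eta$ be a second fraction of Hurwitz type. We mark its data by primes: $a_n',b_n',t_n',k'$ and so on. Write
\[
K=\lcm(k,k'),\qquad \omega(K)=256K(2K+1).
\]

\begin{Theorem}\label{MEASURE}
There is an effectively computable $c>0$, depending only on $\I$ and the two fractions, such that for all $\beta_0,\ldots,\beta_3\in\ZI$ and $H\ge\max\{1,|\beta_0|,\ldots,|\beta_3|\}$ the linear form \eqref{form} satisfies
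\[
\Lambda=0\qquad\text{or}\qquad|\Lambda|\ge cH^{-\omega(K)}.
\]
\end{Theorem}

We say that the fractions have \emph{equivalent tails} if there is $h\in\mathbb{Z}$ such that $t'_{n+h}=t_n$ for all large $n$. This is the only source of vanishing.

\begin{Theorem}\label{RELATIONS}
The numbers $1,\xi,\eta,\xi\eta$ are linearly dependent over $\I$ if and only if the two fractions have equivalent tails. In that case the linear relation is unique up to a constant factor.
\end{Theorem}

\begin{Corollary}\label{QUADRATIC}
If $\xi$ has weight $k$, then there is an effective $c>0$ such that
\[
|\beta_0+\beta_1\xi+\beta_2\xi^2|\ge cH^{-\omega(k)},\qquad H=\max_i|\beta_i|,
\]
for all $(\beta_0,\beta_1,\beta_2)\in\ZI^3\setminus\{0\}$.
\end{Corollary}

\begin{Corollary}\label{LIOUVILLE}
Let $\I=\mathbb{Q}$. Each of $\xi+\eta$, $\xi\eta$ and $\xi/\eta$ is either rational or has irrationality exponent at most $\omega(K)+1$. All three are irrational if the tails are not equivalent. Moreover, a sum or a product of two Hurwitz numbers, quadratic or not, is never a Liouville number.
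\end{Corollary}

\begin{Corollary}\label{DECIDE}
There is an algorithm that decides whether two given fractions of Hurwitz type have the same value.
\end{Corollary}

These results rest on a theorem about systems of any dimension. We use the maximum norm $|\cdot|$ for vectors and matrices. Let $\cA(x)$ be an $r\times r$ matrix over $\ZI[x]$ whose entries have degree at most $d$, where $d\ge1$, and consider
\begin{equation}\label{system}
u_{n+1}=\cA(n)u_n,\qquad n\ge0.
\end{equation}
Let $\cV\subset\C^r$ be the space of those $u_0$ for which $u_n$ grows at most exponentially. Since $\cV$ has finite dimension, there is $C_0\ge1$ such that
\begin{equation}\label{tempered}
|u_n|\le C_0^{n+1}|u_0|\qquad\text{for all } u_0\in\cV,\ n\ge0.
\end{equation}
Denote the shift by $S$, so that $(Su)_n=u_{n+1}$. We call a sequence $u$ \emph{linearly recurrent} if $Q(S)u=0$ for some non-zero $Q\in\C[z]$. A linearly recurrent solution of \eqref{system} has $u_0\in\cV$.

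\begin{Theorem}\label{GENERAL}
There is $c>0$, effectively computable from $\I$, $\cA$, $d$ and $C_0$, with the following property. If $u_0\in\ZI^r$ and $H\ge\max\{1,|u_0|\}$, then either the solution of \eqref{system} starting from $u_0$ is linearly recurrent, or
\[
\dist(u_0,\cV)\ge cH^{-8r^2d(d+1)}.
\]
\end{Theorem}

\subsection{Comparison with earlier results}\label{comparison}

Suppose that $\xi$ and $\eta$ are quotients of values of $E$-functions at algebraic points. This is so, for example, when $\I=\mathbb{Q}$ and both weights are $1$. After clearing denominators, a bound of the shape in Theorem \ref{MEASURE} then follows from \cite{FR}, and \cite{AF} treats polynomials of any degree. We claim no improvement in this case. The new feature of our theorems is that the number and the degrees of the polynomials in \eqref{period} are arbitrary.

The irrationality exponents of $\xi$ and $\eta$ alone say nothing about their sum. Indeed, by Hall's theorem \cite{HALL}, every real number is a sum of two numbers with bounded partial quotients. Thus Corollary \ref{LIOUVILLE} needs more than the slow growth of the partial quotients.

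Theorem \ref{GENERAL} implies that an integral solution of exponential growth is linearly recurrent. This is a rationality statement of the kind studied in \cite{BR}. Our version needs the growth bound only on a finite range, and this is what yields a measure.

The results have three limitations. First, we do not prove that $\xi$ is transcendental; this remains open for $\theta$ as far as we know. Second, $\omega(K)$ is far above the exponent $3$ of a generic real linear form in four numbers. Third, Theorem \ref{RELATIONS} fails for polynomial numerators, as Euler's expansions
\[
e=2+\cfrac{2}{2+\cfrac{3}{3+\cfrac{4}{4+\cdots}}},\qquad \frac{e+1}{e-1}=[2,6,10,14,\ldots]
\]
show.

\subsection{Examples}

The conditions on the tails are checked in Section \ref{exampleproofs}.

\begin{Example}\label{EX1}
The numbers $e$ and $\theta$ have weights $1$ and $2$, and $\omega(2)=2560$. Their tails are not equivalent. This gives the bound in the introduction. The numbers $e+\theta$, $e\theta$ and $\theta^2$ are irrational, with irrationality exponents at most $2561$.
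\end{Example}

\begin{Example}\label{EX2}
For $b\in\I^*$ put
\[
\theta_b=1+\cfrac{b}{4+\cfrac{b}{9+\cfrac{b}{16+\cdots}}}.
\]
If $b\ne b'$, then $1,\theta_b,\theta_{b'},\theta_b\theta_{b'}$ are linearly independent over $\I$, with the measure $cH^{-2560}$.
\end{Example}

\begin{Example}\label{EX3}
Let $\I=\mathbb{Q}(\sqrt{-1})$, $a_n=n^2+\sqrt{-1}$ and $b_n=1$. Then $1$, $\operatorname{Re}\xi$, $\operatorname{Im}\xi$ and $|\xi|^2$ are linearly independent over $\mathbb{Q}$. So $\xi$ lies on no line or circle with rational coefficients.
\end{Example}

\section{Proofs}

\subsection{Siegel's lemma}

We need only the following simple form of the lemma.

\begin{Lemma}\label{SIEGEL}
There is an effective $\kappa\ge1$, depending only on $\I$, with the following property. Consider $J\ge1$ homogeneous linear equations over $\ZI$ in at least $2J$ unknowns. Suppose that in each equation the absolute values of the coefficients sum to at most $T$, where $T\ge1$. Then there is a non-zero solution over $\ZI$ of norm at most $\kappa T$.
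\end{Lemma}

\begin{proof}
We may assume that there are exactly $2J$ unknowns. Put $f=[\I:\mathbb{Q}]$. For $Y\ge1$ the number of elements of $\ZI$ of absolute value at most $Y$ lies between $\kappa_1Y^f$ and $\kappa_2Y^f$, with $\kappa_1,\kappa_2>0$ depending on $\I$. For $Y=\kappa T/2$ and $\kappa$ large enough,
\[
(\kappa_1Y^f)^{2J}>\bigl(\kappa_2(TY)^f\bigr)^{J}.
\]
So two distinct vectors of norm at most $Y$ give the same values to all the forms. Their difference is the required solution.
\end{proof}

\subsection{A congruence}

In this subsection $u$ is a solution of \eqref{system} with $u_0\in\ZI^r$.

\begin{Lemma}\label{CONGRUENCE}
For every rational prime $p$ there is a monic $\chi\in\ZI[z]$ of degree $r$ such that
\[
\bigl(\chi(S^p)^su\bigr)_n\equiv0\pmod{p^{\lceil s/2\rceil}}\qquad\text{for all } n,s\ge0.
\]
\end{Lemma}

\begin{proof}
Put $B(x)=\cA(x+p-1)\cdots\cA(x+1)\cA(x)$, so that $u_{n+p}=B(n)u_n$. Let $\chi$ be the characteristic polynomial of $B(0)$. With $R=\cA(n+p-1)\cdots\cA(n+1)$ we have
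\[
B(n)=R\,\cA(n),\qquad B(n+1)\equiv\cA(n)R\pmod p.
\]
Hence the characteristic polynomial of $B(n)$ modulo $p$ does not depend on $n$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
\chi(B(n))\equiv0\pmod p.
\end{equation}

Let $I_s$ be the ideal of $\ZI[y]$ spanned over $\ZI$ by the monomials $p^iy^j$ with $2i+j\ge s$. Then $I_sI_1\subset I_{s+1}$. The binomial formula shows that $F(y+p)-F(y)\in I_{s+1}$ for $F\in I_s$.

Fix $n$, and define a $\ZI$-linear operator on the $r\times r$ matrices over $\ZI[y]$ by
\[
(\Phi F)(y)=F(y+p)B(n+y).
\]
It preserves the matrices with entries in $I_s$, for each $s$. For such a matrix $F$ we have $\Phi F\equiv FB(n)$ modulo $I_{s+1}$. By \eqref{CH},
\[
\chi(\Phi)F\equiv F\chi(B(n))\equiv0\pmod{I_{s+1}}.
\]
Thus $\chi(\Phi)^s\mathrm{Id}$ has entries in $I_s$, and its value at $y=0$ is divisible by $p^{\lceil s/2\rceil}$. Since $(\Phi^j\mathrm{Id})(0)\,u_n=u_{n+jp}$ for all $j\ge0$, the lemma follows.
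\end{proof}

\begin{Lemma}\label{FIRST}
Let $Q\in\ZI[z]$ and $w=Q(S)u$. If $w_0=\cdots=w_{n-1}=0$ and $w_n\ne0$, then
\[
|w_n|\ge\bigl(m!\,e^{-m}\bigr)^{1/2}\qquad\text{for every integer } m \text{ with } 0\le m\le n/r.
\]
\end{Lemma}

\begin{proof}
Let $p$ be a prime and $s=\lfloor m/p\rfloor$. The polynomial $R(z)=\chi(z^p)^s$ is monic of degree $rps\le n$. Therefore
\[
w_n=\bigl(R(S)w\bigr)_{n-rps}=\bigl(Q(S)R(S)u\bigr)_{n-rps}\equiv0\pmod{p^{\lceil s/2\rceil}}
\]
by Lemma \ref{CONGRUENCE}. A non-zero element of $\ZI$ has absolute value at least $1$. With Legendre's formula for $m!$, this gives
\[
2\log|w_n|\ge\sum_p\Bigl\lfloor\frac mp\Bigr\rfloor\log p\ge\log m!-m\sum_p\frac{\log p}{p(p-1)}\ge\log m!-m.\qedhere
\]
\end{proof}

\subsection{Construction of Pad\'e type approximations}

Put $f(z)=\sum_{n\ge0}u_nz^{-n-1}$. For a polynomial $Q$ and $w=Q(S)u$ we have
\[
Q(z)f(z)-P(z)=\sum_{n\ge0}w_nz^{-n-1},
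\]
where $P$ is a vector of polynomials. So the vanishing of the first terms of $w$ means that $Q$ is a common denominator of Pad\'e type approximations to the coordinates of $f$. For a positive integer $\nu$ write
\[
M=2r\nu,\qquad N=(d+1)M.
\]

\begin{Lemma}\label{PADE}
Let $C\ge1$ and $\varepsilon>0$. There is an effective $\nu_0=\nu_0(\I,r,d,C,\varepsilon)$ with the following property. Suppose that $H\ge1$,
\[
\nu\ge\nu_0,\qquad \nu\log\nu\ge(4r+\varepsilon)\log H,
\]
and that $u$ is a solution of \eqref{system} with $u_0\in\ZI^r$ and $|u_n|\le HC^{n+1}$ for $0\le n\le N$. Then there is a non-zero $Q\in\ZI[z]$ of degree at most $M$ such that
\begin{equation}\label{longzero}
\bigl(Q(S)u\bigr)_n=0\qquad\text{for }0\le n\le dM.
\end{equation}
\end{Lemma}

\begin{proof}
Put $T=(M+1)HC^{N+1}$. The conditions $(Q(S)u)_n=0$ for $0\le n<\nu$ are $r\nu$ equations in the $2r\nu+1$ coefficients of $Q$. They involve only terms $u_j$ with $j\le N$. By Lemma \ref{SIEGEL} they have a solution $Q\ne0$ whose coefficients are at most $\kappa T$ in absolute value. Then $w=Q(S)u$ satisfies $|w_n|\le\kappa T^2$ for $n\le N-M=dM$.

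Suppose that \eqref{longzero} fails, and let $n$ be the least index with $w_n\ne0$. Then $\nu\le n\le dM$. Lemma \ref{FIRST} with $m=\lfloor\nu/r\rfloor$ yields
\[
\frac{\nu\log\nu}{2r}-O(\nu)\le\log|w_n|\le2\log H+O(\nu)\le\frac{2\nu\log\nu}{4r+\varepsilon}+O(\nu).
\]
The implied constants are effective and depend only on $\I,r,d,C$. This is impossible for large $\nu$.
\end{proof}

The next lemma is the zero estimate.

\begin{Lemma}\label{ZERO}
Let $u$ be a solution of \eqref{system}. If a polynomial $Q\ne0$ of degree at most $M$ satisfies \eqref{longzero}, then $Q(S)u=0$.
\end{Lemma}

\begin{proof}
Put $M'=\deg Q$. Let $v$ be the sequence defined by $Q(S)v=0$ and $v_n=u_n$ for $n<M'$. By \eqref{longzero}, $v_n=u_n$ for $0\le n\le dM+M'$. Hence the sequence
\[
\rho_n=v_{n+1}-\cA(n)v_n
\]
vanishes for $n<dM+M'$, and in particular for $n<(d+1)M'$.

For any polynomial $R$ and any sequence $y$,
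\[
R(S)(ny_n)=n\,(R(S)y)_n+\Bigl(S\frac{dR}{dz}(S)y\Bigr)_n.
\]
By induction on $j$, the operator $Q(S)^{j+1}$ therefore annihilates $(n^jv_n)$. So $Q(S)^{d+1}\rho=0$. This recurrence has order $(d+1)M'$ and its initial values vanish, whence $\rho=0$. Thus $v$ solves \eqref{system}. Since $v_0=u_0$, we get $v=u$.
\end{proof}

\subsection{Proof of Theorem \ref{GENERAL}}

Put $\Omega=8r^2d(d+1)$ and $\delta=\dist(u_0,\cV)$. Write $u_0$ as the sum of a vector in $\cV$ and a vector of norm $\delta$. Since $\delta\le H$, the first vector has norm at most $2H$. From \eqref{tempered} and $|\cA(n)|=O((n+1)^d)$ we obtain
\begin{equation}\label{split}
|u_n|\le C_1^{n+1}\bigl(H+\delta\,n!^{\,d}\bigr),\qquad n\ge0,
\end{equation}
with an effective $C_1\ge1$.

Take $\varepsilon=1/(4rd(d+1))$, and let $\nu$ be the least positive integer with $\nu\log\nu\ge(4r+\varepsilon)\log H$. As $H\to\infty$, we have $\nu\to\infty$ and
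\[
d\log N!\le dN\log N=\bigl(2rd(d+1)(4r+\varepsilon)+o(1)\bigr)\log H=\bigl(\Omega+\tfrac12+o(1)\bigr)\log H.
\]
Hence there is an effective $H_0\ge1$ such that $H\ge H_0$ implies
\[
N!^{\,d}\le H^{\Omega+1},\qquad \nu\ge\nu_0(\I,r,d,2C_1,\varepsilon).
\]

Suppose that $H\ge H_0$ and $\delta\le H^{-\Omega}$. Then \eqref{split} gives $|u_n|\le H(2C_1)^{n+1}$ for $n\le N$. By Lemmas \ref{PADE} and \ref{ZERO}, $u$ is linearly recurrent. For general $H\ge1$ we apply this with $H_0H$ in place of $H$. The theorem follows with $c=H_0^{-\Omega}$. \qed

\subsection{Numerical linear forms}\label{numerical}

For a fraction \eqref{CF} put $(p_0,q_0)=(1,0)$, $(p_1,q_1)=(a_0,1)$ and
\begin{equation}\label{pq}
(p_{m+1},q_{m+1})=a_m(p_m,q_m)+b_{m-1}(p_{m-1},q_{m-1}),\qquad m\ge1.
\end{equation}
The quotients $p_m/q_m$, $m\ge1$, are its convergents. We have
\begin{equation}\label{det}
p_{m+1}q_m-p_mq_{m+1}=\pm b_0\cdots b_{m-1}
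\end{equation}
and
\[
E_0\cdots E_{m-1}=\begin{pmatrix}p_m&b_{m-1}p_{m-1}\\ q_m&b_{m-1}q_{m-1}\end{pmatrix},\qquad\text{where}\quad E_n=\begin{pmatrix}a_n&b_n\\1&0\end{pmatrix}.
\]

Call a fraction of Hurwitz type \emph{reduced} if \eqref{period} holds for all $j,n\ge0$ and
\[
|a_n|\ge4b^*\quad\text{for all } n,\qquad\text{where } b^*=\max\{1,|b_0|,\ldots,|b_{\ell-1}|\}.
\]
Every fraction of Hurwitz type has a reduced tail of the same weight. For a reduced fraction write
\[
A(x)=\begin{pmatrix}P_0(x)&b_0\\1&0\end{pmatrix}\cdots\begin{pmatrix}P_{\ell-1}(x)&b_{\ell-1}\\1&0\end{pmatrix},\qquad
W_n=A(0)\cdots A(n-1)=E_0\cdots E_{\ell n-1}.
\]
The entries of $A$ have degree at most $k$, and $\det A$ is a non-zero constant.

\begin{Lemma}\label{ESTIMATES}
A reduced fraction of weight $k$ converges to a number $\xi\notin\I$. There is an effective $C\ge1$ such that each column of $W_n$ has the form $q(\xi,1)^T+(\rho,0)^T$ with
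\[
|q|\le C^{n+1}n!^{\,k},\qquad|\rho|\le C^{n+1}n!^{-k}.
\]
For the first column and $n\ge1$ we also have $|q|\ge C^{-n}n!^{\,k}$.
\end{Lemma}

\begin{proof}
By induction from \eqref{pq},
\[
|q_m|\ge|q_{m-1}|,\qquad \tfrac12|a_mq_m|\le|q_{m+1}|\le\tfrac32|a_mq_m|\qquad(m\ge1).
\]
By \eqref{det}, the ratio of two consecutive differences of convergents has absolute value $|b_mq_m/q_{m+2}|\le1/4$. So the fraction converges, and
\[
|q_m\xi-p_m|\le2(b^*)^m/|q_{m+1}|\qquad(m\ge0).
\]
The quotients $|P_i(j)|/(j+1)^{\deg P_i}$, $j\ge0$, lie between effective positive constants. Hence $|q_m|=n!^{\,k}e^{O(n)}$ whenever $n,m\ge1$ and $|m-\ell n|\le1$. The estimates follow, the case $n=0$ being trivial.

Suppose that $\xi\in\I$. For a suitable positive integer $g$, the numbers $g^{m+1}(q_m\xi-p_m)$ then lie in $\ZI$. They tend to $0$, so they vanish for all large $m$. This contradicts \eqref{det}.
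\end{proof}

The convergents of a general fraction of Hurwitz type are, from some point on, the images of those of a reduced tail under a fixed element of $GL_2(\I)$. So it too converges to a number outside $\I$.

Now let $\xi$ and $\eta$ be reduced. After lengthening the periods, we may assume that both have weight $K$. For a complex $2\times2$ matrix $U$ put
\[
\Lambda(U)=(\xi,1)\,U\,(\eta,1)^T,\qquad U_n=W_n^TUW_n'.
\]
The form \eqref{form} is $\Lambda(U)$ for $U=\left(\begin{smallmatrix}\beta_3&\beta_1\\ \beta_2&\beta_0\end{smallmatrix}\right)$. We have $U_0=U$ and
\begin{equation}\label{Urec}
U_{n+1}=A(n)^TU_nA'(n).
\end{equation}
Recall that the prime refers to $\eta$.

\begin{Lemma}\label{HYPERPLANE}
The sequence $U_n$ grows at most exponentially if and only if $\Lambda(U)=0$. In that case $|U_n|\le C_2^{n+1}|U|$, with an effective $C_2$ independent of $U$.
\end{Lemma}

\begin{proof}
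Insert the columns from Lemma \ref{ESTIMATES}. The weights are equal, so the factorials cancel in the products $q\rho'$ and $\rho q'$. Thus each entry of $U_n$ differs from the corresponding $qq'\Lambda(U)$ by at most $C_2^{n+1}|U|$. For the upper left entry, $|qq'|\ge n!^{\,2K}e^{-O(n)}$.
\end{proof}

\subsection{Formal continued fractions}

We keep the two reduced fractions of weight $K$, and determine the linearly recurrent solutions of \eqref{Urec}.

For $n=\ell j+i$ with $0\le i<\ell$, put
\[
a_n(x)=P_i(x+j),\qquad t_n(x)=\frac{b_n}{a_n(x)a_{n+1}(x)}.
\]
Then $t_n(0)=t_n$ and $t_{n+\ell}(x)=t_n(x+1)$. In this subsection $p_m,q_m$ denote the polynomials defined by \eqref{pq} with $a_m(x)$ in place of $a_m$. They are coprime by \eqref{det}, and $\deg q_m$ is strictly increasing. Hence $p_m/q_m$ converges to a series $X\in\C((1/x))$, and
\begin{equation}\label{formalrem}
\deg(q_mX-p_m)=-\deg q_{m+1}.
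\end{equation}
Here the degree of a series is its largest exponent of $x$. The remainders \eqref{formalrem} are non-zero and their degrees tend to $-\infty$, so $X\notin\C(x)$. Let $X'$ be the series attached in the same way to $\eta$.

The next lemma is a form of Serret's theorem for power series, compare Schmidt \cite{SCHMIDT}. We include the proof.

\begin{Lemma}\label{SERRET}
Let $\Gamma\in GL_2(\C[x])$ act by fractional linear transformations.
\begin{enumerate}
\item If $\Gamma X=X'$, then there is $h\in\mathbb{Z}$ such that $t'_{m+h}(x)=t_m(x)$ for all large $m$.
\item If $\Gamma X=X$, then $\Gamma$ is a constant scalar matrix.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $(\tilde p_m,\tilde q_m)^T=\Gamma(p_m,q_m)^T$ and $J=\Gamma_{21}X+\Gamma_{22}\ne0$. For large $m$ we have $\deg\tilde q_m=\deg q_m+\deg J$. Moreover
\[
\tilde q_mX'-\tilde p_m=\frac{\det\Gamma}{J}\,(q_mX-p_m),
\]
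so that
\begin{equation}\label{tilderem}
\deg(\tilde q_mX'-\tilde p_m)=-\deg\tilde q_{m+1}<-\deg\tilde q_m.
\end{equation}
Choose $j=j(m)$ with $\deg q'_j\le\deg\tilde q_m<\deg q'_{j+1}$. By \eqref{formalrem} and \eqref{tilderem}, the polynomial
\[
\tilde q_mp'_j-\tilde p_mq'_j=q'_j(\tilde q_mX'-\tilde p_m)-\tilde q_m(q'_jX'-p'_j)
\]
has negative degree, so it is zero. Both pairs are coprime. Hence $(\tilde p_m,\tilde q_m)=c_m(p'_j,q'_j)$ with $c_m\in\C^*$. Comparing the degrees of the remainders gives $\deg\tilde q_{m+1}=\deg q'_{j+1}$. Thus $j(m+1)=j(m)+1$, and $j(m)=m+h$ for a fixed $h$ and all large $m$.

Consecutive pairs $(p'_j,q'_j)$ are linearly independent over $\C(x)$. Comparison of the two recurrences \eqref{pq} therefore yields
\begin{equation}\label{scaling}
c_{m+1}a'_{m+h}(x)=c_ma_m(x),\qquad c_{m+2}b'_{m+h}=c_mb_m
\end{equation}
for large $m$. These relations imply $t'_{m+h}(x)=t_m(x)$.

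For the second claim take the two fractions to be the same. Then $t_m(x+h)=t_{m+h\ell}(x)=t_m(x)$ for large $m$. A non-constant rational function is not periodic, so $h=0$. By \eqref{scaling}, $c_{m+1}=c_m$. Thus $\Gamma$ multiplies two independent vectors by the same constant.
\end{proof}

\begin{Lemma}\label{RECURRENT}
The linearly recurrent solutions of \eqref{Urec} form a complex vector space of dimension at most $1$. If this space is non-zero, then the fractions have equivalent tails.
\end{Lemma}

\begin{proof}
For large $n$, a linearly recurrent solution is a finite sum $U_n=\sum_\lambda\lambda^nG_\lambda(n)$, with distinct $\lambda\in\C^*$ and polynomial matrices $G_\lambda$. Such a representation is unique. So each $G=G_\lambda$ satisfies
\begin{equation}\label{gauge}
\lambda G(x+1)=A(x)^TG(x)A'(x).
\end{equation}
The matrices $A(n)$ and $A'(n)$ are invertible, so a solution is determined by its terms of large index. In particular, some $G_\lambda$ is non-zero if $U\ne0$.

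Let $G\ne0$ satisfy \eqref{gauge}. Iterating $n$ times and taking the upper left entry, we get
\[
\lambda^nG_{11}(x+n)=(p_{\ell n},q_{\ell n})\,G(x)\,(p'_{\ell'n},q'_{\ell'n})^T.
\]
The left side has bounded degree. Divide by $q_{\ell n}q'_{\ell'n}$ and let $n\to\infty$ in $\C((1/x))$. This gives
\begin{equation}\label{formalrel}
(X,1)\,G\,(X',1)^T=0.
\end{equation}
If $\det G=0$, then $G$ is a column times a row over $\C(x)$, and \eqref{formalrel} makes $X$ or $X'$ rational. Hence $\det G\ne0$. By \eqref{gauge}, $\det G(x+1)$ is a constant multiple of $\det G(x)$, so $\det G$ is constant. Now \eqref{formalrel} says that
\[
X'=\Gamma X,\qquad\Gamma=\begin{pmatrix}-G_{12}&-G_{22}\\ G_{11}&G_{21}\end{pmatrix}\in GL_2(\C[x]).
\]
The first part of Lemma \ref{SERRET}, evaluated at $x=0$, shows that the tails are equivalent.

Finally, take two non-zero solutions of \eqref{gauge}, possibly with different $\lambda$, and let $\Gamma_1,\Gamma_2$ be the associated matrices. Then $\Gamma_1^{-1}\Gamma_2$ fixes $X$. By the second part of Lemma \ref{SERRET}, the two solutions differ by a constant factor, and so they have the same $\lambda$. This proves the bound on the dimension.
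\end{proof}

\subsection{Proofs of Theorems \ref{MEASURE} and \ref{RELATIONS} and corollaries}

Passing to tails replaces $(\xi,1)^T$ and $(\eta,1)^T$ by non-zero multiples of their images under fixed matrices in $GL_2(\I)$. This preserves the dimension of the space of linear relations, and it changes the values and the heights of linear forms only by effectively bounded factors. So in both theorems we may assume that the fractions are reduced and have weight $K$.

Choose a positive integer $g$ such that the linear map
\[
\cA(x)\colon U\longmapsto g\,A(x)^TUA'(x)
\]
has its matrix entries in $\ZI[x]$. Then $u_n=g^nU_n$ satisfies \eqref{system} with $r=4$ and $d=2K$, and $8r^2d(d+1)=\omega(K)$. By Lemma \ref{HYPERPLANE},
\[
\cV=\{U:\Lambda(U)=0\},
\]
and \eqref{tempered} holds with an effective $C_0$. Subtracting $\Lambda(U)$ from the lower right entry of $U$ gives an element of $\cV$. Hence
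\begin{equation}\label{distance}
\dist(U,\cV)\le|\Lambda(U)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MEASURE}]
If $\Lambda(U)\ne0$, then $U\notin\cV$, so $u$ is not linearly recurrent. Theorem \ref{GENERAL} and \eqref{distance} give the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RELATIONS}]
Let $U$ have entries in $\ZI$ and satisfy $\Lambda(U)=0$. By Theorem \ref{GENERAL}, the sequence $g^nU_n$ is linearly recurrent, and so is $U_n$. Lemma \ref{RECURRENT} shows that $U$ is unique up to a factor, and that the tails are equivalent if $U\ne0$.

Conversely, let $\xi_n$ and $\eta_n$ be the tails that start with $a_n$ and $a'_n$. Then
\[
\frac{\xi_n}{a_n}=1+\cfrac{t_n}{1+\cfrac{t_{n+1}}{1+\cdots}}.
\]
If the tails are equivalent, then $\eta_{n+h}/a'_{n+h}=\xi_n/a_n$ for large $n$. Hence $\eta$ is the image of $\xi$ under an element of $GL_2(\I)$. This is a linear relation between $1,\xi,\eta,\xi\eta$.
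\end{proof}

\begin{proof}[Proof of Corollary \ref{QUADRATIC}]
Take $\eta=\xi$. By Theorem \ref{RELATIONS}, every relation is a multiple of $\xi-\eta=0$. So $\beta_0+\beta_1\xi+\beta_2\xi\eta\ne0$, and Theorem \ref{MEASURE} applies with $K=k$.
\end{proof}

To apply the theorems to Hurwitz numbers, we remove the constant partial quotients.

\begin{Lemma}\label{contraction}
A non-quadratic Hurwitz number is the value of a fraction of Hurwitz type over $\mathbb{Q}$. The weight of this fraction is the sum of the degrees of the polynomials in the cycle.
\end{Lemma}

\begin{proof}
At least one polynomial in the cycle is non-constant. Between two successive partial quotients that come from non-constant polynomials there is a block of constant ones, possibly empty. The product of their matrices $E_n$ has a positive upper left entry. It is therefore a rational multiple of
\[
\begin{pmatrix}1&0\\ v&1\end{pmatrix}\begin{pmatrix}1&0\\0&b\end{pmatrix}\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad v,w\in\mathbb{Q},\quad b\in\mathbb{Q}^*,
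\]
and these data repeat periodically. Attach the last factor to the following partial quotient, and the first two factors to the preceding one. The identity
\[
\begin{pmatrix}1&w\\0&1\end{pmatrix}\begin{pmatrix}a&1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\ v&1\end{pmatrix}\begin{pmatrix}1&0\\0&b\end{pmatrix}=\begin{pmatrix}a+v+w&b\\1&0\end{pmatrix}
\]
then produces a fraction of Hurwitz type with the stated weight. The last factor of each block fixes $(1,0)^T$, so the new convergents form a subsequence of the old ones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LIOUVILLE}]
Apply Theorems \ref{MEASURE} and \ref{RELATIONS} to the forms $q(\xi+\eta)-p$, $q\xi\eta-p$ and $q\xi-p\eta$, with $p=O(q)$. This proves the first two claims. By Lemma \ref{contraction}, it also proves the last claim for two non-quadratic Hurwitz numbers.

If both numbers are quadratic, the last claim follows from Liouville's theorem. Suppose that $\xi$ is not quadratic and that $\eta$ is, with minimal polynomial $F\in\mathbb{Z}[z]$. For $p=O(q)$, the non-zero integer polynomials
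\[
q^2F(p/q-z)\qquad\text{and}\qquad q^2z^2F\bigl(p/(qz)\bigr)
\]
have degree at most $2$ and height $O(q^2)$. Their values at $\xi$ are $O(q^2|\xi+\eta-p/q|)$ and $O(q^2|\xi\eta-p/q|)$, respectively. Corollary \ref{QUADRATIC} bounds these values below by a fixed power of $q$, up to a constant factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{DECIDE}]
By Theorem \ref{MEASURE} with $H=1$, either $\xi=\eta$ or $|\xi-\eta|\ge c$, where $c$ is computable. The fractions converge at an effective rate by Lemma \ref{ESTIMATES}. It suffices to compute $\xi-\eta$ with an error less than $c/3$.
\end{proof}

\subsection{Proofs of examples}\label{exampleproofs}

\begin{proof}[Proof of Example \ref{EX1}]
Lemma \ref{contraction} gives a fraction for $e$ with $\ell=k=1$, so its $t_n$ has order $n^{-2}$. For $\theta$ the order is $n^{-4}$. Hence the tails are not equivalent. The claims follow from Theorems \ref{MEASURE} and \ref{RELATIONS} and Corollaries \ref{QUADRATIC} and \ref{LIOUVILLE}.
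\end{proof}

\begin{proof}[Proof of Example \ref{EX2}]
Here $K=2$, and $n^4t_{n+h}\to b$ for every fixed $h$. So the tails are equivalent only if $b=b'$.
\end{proof}

\begin{proof}[Proof of Example \ref{EX3}]
Take $\eta=\overline{\xi}$, with $a'_n=n^2-\sqrt{-1}$. The imaginary part of $1/t_n$ is $n^2+(n+1)^2>0$, while that of $1/t'_n$ is negative. So the tails are not equivalent, and $1,\xi,\overline{\xi},\xi\overline{\xi}$ are linearly independent over $\mathbb{Q}(\sqrt{-1})$.
\end{proof}

\end{document}
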